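\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{A volume potential proof of the criteria for cloaking\\ due to anomalous localized resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two main results of Ammari, Ciraolo, Kang, Lee and Milton on cloaking due to anomalous localized resonance (CALR): the spectral condition for blow-up of the dissipated power in a coated structure, and the critical radius theorem for an annulus. Our unknown is the electric field in the shell. It solves one equation involving the compression of an orthogonal projection, and the dissipated power is its squared norm times the loss. The spectral theorem then gives the power exactly, and both results are read off from this formula. No Calder\'on identity, symmetrization theorem or variational principle is needed.
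\end{abstract}

\noindent{\footnotesize{\bf AMS subject classifications.} 35B30, 35P05, 47B15}

\noindent{\footnotesize{\bf Key words.} anomalous localized resonance, quasi-static cloaking, volume potential, spectral measure}

\section{Introduction}

A coating of permittivity close to $-1$ can respond to a nearby source with fields that diverge in a bounded region, and stay moderate beyond it, as the loss vanishes. This anomalous localized resonance was found by Nicorovici, McPhedran and Milton \cite{NMM}. Milton and Nicorovici \cite{MN} showed that it hides dipoles placed near a coated disk, and Ammari, Ciraolo, Kang, Lee and Milton \cite{ACKLM} treated general sources.

The setting is the following. Let $D$ and $\Omega$ be bounded $\mathcal C^{1,\alpha}$ domains in $\RR^2$ with $\overline D\subset\Omega$, and let $\chi$ be the indicator function of the shell $\Sigma=\Omega\setminus\overline D$. For $0<\de\le1$ put
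\[
\tau=2-i\de,\qquad \epsilon_\de=1-\tau\chi ,
\]
so that the permittivity $\epsilon_\de$ is $-1+i\de$ in the shell and $1$ elsewhere. The source $f$ is a function or distribution of mean zero, with compact support outside $\overline\Omega$. Its Newtonian potential $F=G*f$, where $G(x)=\frac1{2\pi}\ln|x|$, is harmonic near $\overline\Omega$. We look for $V_\de$, with $V_\de-F\in H^1_{\rm loc}(\RR^2)$, such that
\begin{equation}\label{pde}
\nabla\cdot\epsilon_\de\nabla V_\de=f\quad\text{in }\RR^2,\qquad V_\de(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
The dissipated power is measured by
\[
E_\de=\de\int_\Sigma|\nabla V_\de|^2\,dx .
\]
One says that CALR occurs if $E_\de\to\infty$ as $\de\to0$ while $V_\de$ stays bounded outside some disk, and that weak CALR occurs if this holds with $\limsup E_\de=\infty$. We state the bound for $V_\de-F$. It is a bound for $V_\de$ on any set where the fixed function $F$ is bounded.

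Two theorems form the core of \cite{ACKLM}. Theorem 4.1 there characterizes blow-up through the spectrum of a Neumann--Poincar\'e-type operator. Theorem 5.3 shows that for concentric disks of radii $r_i<r_e$ the outcome is governed by the radius $r_*=\sqrt{r_e^3/r_i}$. The proof represents $V_\de$ by layer potentials, establishes a Calder\'on identity for the resulting system, applies a symmetrization theorem from \cite{KPS}, and converts the densities back into energy in the shell.

Later accounts \cite{CKKL,AK} shorten this by using the single layer potential as an inner product, but they keep the Calder\'on identity and the conversion. For the annulus one can also solve a $2\times2$ system for each Fourier mode and rebuild the field \cite{ACKLM2}. Kohn, Lu, Schweizer and Weinstein \cite{KLSW} use trial functions in two dual variational principles. They take sources on circles and loss in the whole plane, and do not obtain the bound far away. Nguyen \cite{Ng} reaches much more general media by reflections and the removal of localized singularities. Neither of these last two methods is aimed at the spectral condition.

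Our purpose is to prove both theorems from a single formula. We solve for the field in the shell, which is the quantity that $E_\de$ measures. The relevant operator is then self-adjoint by its definition, and no conversion is needed. Layer potentials serve only to put the answer in the notation of \cite{ACKLM}, which takes one computation of moments. For the annulus they are not used at all.

The ingredients are classical. Compressing the projection onto gradients to one phase and taking its spectral measure is the method of Golden and Papanicolaou \cite{GP} for composites, which builds on work of Bergman and Milton. The compression is the magnetization operator of \cite{FP}. Its link with the Neumann--Poincar\'e operator is a form of Poincar\'e's variational principle \cite{KPS}, used for plasmonic resonances in \cite{BDTZ}, for example. Our contribution is the short route from these ideas to the theorems of \cite{ACKLM}.

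One hypothesis needs care. The spectral condition is proved here with no assumption on kernels. The special case stated in \cite{ACKLM} for an operator with trivial kernel follows when that kernel is taken in the energy space. Remark \ref{kernel} shows that the step in \cite{ACKLM} which takes it in $L^2$ is incorrect.

Section 2 derives the formula for $E_\de$, Section 3 deduces the spectral condition, and Section 4, which is independent of Section 3, deals with the annulus. We write $X\approx Y$ if $C^{-1}X\le Y\le CX$ with $C$ independent of $\de$ and of the spectral variables.

\section{Volume potential formulation}

For a compactly supported field $p\in L^2(\RR^2;\CC^2)$ let
\[
N[p](x)=(G*\nabla\cdot p)(x)=\int\nabla G(x-y)\cdot p(y)\,dy .
\]
By Liouville's theorem, $N[p]$ is the only solution of $\Delta u=\nabla\cdot p$ that vanishes at infinity. Its gradient is $\Pi p$, where $\Pi$ is the Fourier multiplier $\xi\xi^T/|\xi|^2$, that is, the orthogonal projection onto curl-free fields. We extend fields on $\Sigma$ by zero and define
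\[
A=\half-\chi\Pi\chi\quad\text{on }L^2(\Sigma;\CC^2).
\]
Since $\Pi$ is an orthogonal projection, $A$ is self-adjoint with spectrum in $[-\half,\half]$. Let $h=\chi\nabla F$, and let $\mu$ be the spectral measure of $A$ at $h$, so that $\la\varphi(A)h,h\ra=\int\varphi\,d\mu$. Finally, put
\[
d_\de(\lam)=1-\tau(\half-\lam)=2\lam+i\de(\half-\lam).
\]
For $|\lam|\le\half$ we have $2|\lam|\le|d_\de|\le2|\lam|+\de$ and $\de=2\de(\half-\lam)+2\de\lam\le3|d_\de|$. Hence
\begin{equation}\label{d}
|d_\de(\lam)|^2\approx\lam^2+\de^2 .
\end{equation}

\begin{lem}\label{basic}
Problem \eqref{pde} has the unique solution $V_\de=F+\tau N[d_\de(A)^{-1}h]$, and
\begin{equation}\label{formula}
E_\de=\int\frac{\de\,d\mu(\lam)}{|d_\de(\lam)|^2}\approx\int\frac{\de\,d\mu(\lam)}{\lam^2+\de^2}.
\end{equation}
\end{lem}

\begin{proof}
With $p=\chi\nabla V_\de$, the equation reads $\Delta(V_\de-F)=\tau\nabla\cdot p$. Thus $V_\de=F+\tau N[p]$. Taking gradients in $\Sigma$ gives $p=h+\tau\chi\Pi p$, which is $d_\de(A)p=h$. Conversely, if $p$ solves this equation, then $V_\de=F+\tau N[p]$ has $\chi\nabla V_\de=p$ and solves \eqref{pde}. By \eqref{d} the operator $d_\de(A)$ is invertible. Since $E_\de=\de\|p\|^2$, the spectral theorem gives \eqref{formula}.
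\end{proof}

\section{Limiting behavior of the dissipated power}

We first recall the objects in which the condition of \cite{ACKLM} is written. Let $\Gamma=\p\Sigma$, with normal $\nu$ pointing out of the shell. For $\Phi\in L^2(\Gamma)$ set
\[
\Scal[\Phi]=G*(\Phi\,d\sigma),\qquad \SSS\Phi=\Scal[\Phi]\big|_\Gamma,\qquad
\KK^*\Phi(x)=\int_\Gamma\p_{\nu(x)}G(x-y)\Phi(y)\,d\sigma(y),
\]
and let $g=-\p_\nu F$. Splitting $\Gamma$ into $\p D$ and $\p\Omega$ turns $\SSS$, $\KK^*$ and $g$ into the matrices and the vector of \cite{ACKLM}. We use the following standard facts for $\mathcal C^{1,\alpha}$ boundaries \cite{FJR,book}. The operator $\KK^*$ is compact on $L^2(\Gamma)$. The potential $\Scal[\Phi]$ is in $H^1_{\rm loc}$ and obeys Green's formulas, and its normal derivative from within $\Sigma$ is $(\KK^*-\half)\Phi$.

Let $\Hcal_0$ be the space of densities with mean zero on $\Gamma$, and put $J\Phi=\nabla\Scal[\Phi]$. For $\Phi,\Psi\in\Hcal_0$, Green's formula gives $\la J\Phi,J\Psi\ra=-\la\SSS\Phi,\Psi\ra$. So $J^*J$ is $-\SSS$, compressed to $\Hcal_0$. We write $R=\sqrt{-\SSS}$ for its square root.

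For $v=F$ or $v=\Scal[\Phi]$, Green's formula in $\Sigma$ says that $\nabla\cdot(\chi\nabla v)=-\p_\nu v\,d\sigma$. Hence $\p_\nu v\in\Hcal_0$ and $N[\chi\nabla v]=-\Scal[\p_\nu v]$. Taking gradients in the two cases, we find
\begin{equation}\label{inter}
\Pi h=Jg,\qquad \Pi\chi J=J(\half-\KK^*).
\end{equation}

The map $J$ is injective, because $\nabla\cdot J\Phi=\Phi\,d\sigma$. So $J=UR$, where $U$ is an isometry from $\Hcal_0$ into the curl-free fields. Applying $U^*$ to the second identity in \eqref{inter} shows that the self-adjoint operator $\AAA=\half-U^*\chi U$ satisfies
\begin{equation}\label{AR}
\AAA R=R\KK^* .
\end{equation}
This relation, which determines $\AAA$, is the one that defines it in \cite{ACKLM}. Let $P$ be the orthogonal projection onto $\Ker\AAA$. Let $\Psi_n$ be a maximal orthonormal family of eigenvectors of $\AAA$ with eigenvalues $\lam_n\ne0$.

\begin{lem}\label{moments}
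The spectral measure $\tilde\mu$ of $\AAA$ at $Rg$ equals $(\half-\lam)\,\mu$, and it is purely atomic.
\end{lem}

\begin{proof}
By \eqref{AR} and \eqref{inter}, for every integer $k\ge0$,
\[
\la(\half-\AAA)^kRg,Rg\ra=\la J(\half-\KK^*)^kg,Jg\ra=\la(\Pi\chi)^k\Pi h,\Pi h\ra=\la(\half-A)^{k+1}h,h\ra .
\]
Thus the compactly supported measures $\tilde\mu$ and $(\half-\lam)\mu$ have the same moments, and they coincide.

For the second claim we argue as in the theory of symmetrizable operators \cite{Lax}. Let $s\in\RR$ be outside the spectrum of $\KK^*$, and let $b=\|(\KK^*-s)^{-1}\|$. By \eqref{AR}, $Rg=(\AAA-s)^kR(\KK^*-s)^{-k}g$. So the interval $|\lam-s|<1/(2b)$ has $\tilde\mu$-measure at most $4^{-k}\|R\|^2\|g\|^2$ for all $k$, and is therefore null. Hence $\tilde\mu$ is carried by the spectrum of $\KK^*$, which is countable.
\end{proof}

We arrive at the spectral condition.

\begin{thm}\label{general}
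Let
\[
\Lambda_\de=\de\sum_n\frac{|\la\sqrt{-\SSS}\,g,\Psi_n\ra|^2}{\lam_n^2+\de^2}.
\]
Then
\begin{equation}\label{est}
1+E_\de\approx1+\de^{-1}\|P\sqrt{-\SSS}\,g\|^2+\Lambda_\de .
\end{equation}
In particular, $E_\de\to\infty$ if $P\sqrt{-\SSS}\,g\neq0$. Otherwise $E_\de\to\infty$ if and only if $\Lambda_\de\to\infty$. The latter equivalence holds for every source if $\KK^*$ has trivial kernel in the energy space, that is, in the completion of $\Hcal_0$ for the norm $\|R\Phi\|$.
\end{thm}

\begin{proof}
By Lemma \ref{moments},
\[
\de^{-1}\|PRg\|^2+\Lambda_\de=\int\frac{\de\,d\tilde\mu}{\lam^2+\de^2}
=\frac12\int\frac{\de\,d\mu}{\lam^2+\de^2}-\int\frac{\de\lam\,d\mu}{\lam^2+\de^2}.
\]
The last integral is at most $\half\|h\|^2$ in absolute value, so \eqref{est} follows from \eqref{formula}. By \eqref{AR}, $R$ extends to a unitary map from the energy space onto $\Hcal_0$ that carries $\KK^*$ to $\AAA$. The final hypothesis therefore means that $P=0$.
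\end{proof}

The two remarks below compare this statement with \cite[Theorem 4.1]{ACKLM}. They are not used in any proof.

\begin{rem}
In \cite{ACKLM} the square root is taken on all of $L^2(\Gamma)$. There $-\SSS$ can fail to be nonnegative, as a constant density on a circle of radius greater than one shows. Whenever it is nonnegative, Lemma \ref{moments} and \eqref{est} hold unchanged for the operators of \cite{ACKLM}, since their proofs use only $R^2=-\SSS$ and \eqref{AR}.
\end{rem}

\begin{rem}\label{kernel}
In \cite{ACKLM}, $P\sqrt{-\SSS}=0$ is inferred from the triviality of $\Ker\KK^*$ in $L^2(\Gamma)$. The argument shows only that $\Ker\AAA$ meets the range of $R$ trivially, and the inference can fail. Under the $L^2$ hypothesis alone we therefore claim the alternative in Theorem \ref{general}, but not the equivalence with $\Lambda_\de\to\infty$ for every source.

Here is an example. Let $\phi$ map the unit disk $B$ conformally onto a Jordan domain $W$, where $\overline W\subset B$ and $\p W$ contains no rectifiable arc. Slit one Riemann sphere along $I=[0,\half]$ and a second along $\phi(I)$, and glue them crosswise by $\phi$. The result has genus zero. Uniformize it, keeping the second point at infinity in place. The two unit circles become analytic curves, and the two slit disks form a shell.

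The equation $\nabla\cdot(1-2\chi)\nabla v=0$ is conformally invariant. A solution of finite energy is even under reflection in each unit circle, since its odd part has zero Cauchy data. On the slit disks it thus agrees with functions $v_1,v_2$ harmonic in $B$, and the gluing forces $v_1=v_2\circ\phi$. Conversely, every harmonic $v_2$ of finite energy yields a solution. Being harmonic off $\Gamma$, this solution has its gradient in the closure of the range of $J$, and $U^*\nabla v\in\Ker\AAA$. So $P\ne0$, and hence $PR\neq0$. On the other hand, let $\Phi\in L^2(\Gamma)$ be real with $\KK^*\Phi=0$. Then $v=\Scal[\Phi]$ is a solution, and $\p_zv_1=(\p_zv_2\circ\phi)\,\phi'$ belongs to the Hardy space $H^2$. This makes an arc of $\p W$ rectifiable unless $\p_zv_2\equiv0$. Hence $\Phi=0$.
\end{rem}

\section{Anomalous resonance for concentric disks}

Now let $D=B_{r_i}$ and $\Omega=B_{r_e}$ be disks centered at the origin. Put $\rho=r_i/r_e$ and $\rho_n=\rho^{|n|}$, so that $r_*^2=r_e^2/\rho$. Near $\overline\Omega$ we expand
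\begin{equation}\label{series}
F=a_0+\sum_{n\ne0}a_nr^{|n|}e^{in\theta},\qquad\text{and set}\quad c_n=|n|\,|a_n|^2r_*^{2|n|}.
\end{equation}

The eigenvectors of $A$ are built from the perfect plasmon waves of the two circles (see \cite{KLSW}),
\[
u_n=\min\Big(\frac r{r_e},\frac{r_e}r\Big)^{|n|}e^{in\theta},\qquad
v_n=\min\Big(\frac r{r_i},\frac{r_i}r\Big)^{|n|}e^{in\theta},\qquad n\ne0 .
\]
The Laplacian of $u_n$ is the density $-2|n|e^{in\theta}/r_e$ on the outer circle, and that of $v_n$ is the density $-2|n|e^{in\theta}/r_i$ on the inner circle. Comparing these with the radial derivatives in the shell, we see that
\[
\nabla\cdot(\chi\nabla u_n)=\half\Delta(u_n-\rho_nv_n),\qquad
\nabla\cdot(\chi\nabla v_n)=\half\Delta(v_n-\rho_nu_n).
\]
So $w_n^\pm=u_n\pm v_n$ satisfies
\begin{equation}\label{eig}
N[\chi\nabla w_n^\pm]=\half(1\mp\rho_n)\,w_n^\pm ,
\end{equation}
and $\chi\nabla w_n^\pm$ is an eigenvector of $A$ with eigenvalue $\pm\rho_n/2$. In the shell $\nabla u_n\cdot\nabla\overline{v_n}=0$ pointwise, and $\nabla u_n$ and $\nabla v_n$ both have squared norm $2\pi|n|(1-\rho_n^2)$. These eigenvectors are therefore mutually orthogonal, with squared norms $4\pi|n|(1-\rho_n^2)$. By \eqref{series},
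\begin{equation}\label{h}
h=\sum_{n\neq0}\half a_nr_e^{|n|}\,\chi\nabla(w_n^++w_n^-).
\end{equation}

\begin{lem}\label{window}
Write $\de=\rho^t$ with $t\ge0$, and let $\kappa_n=\rho^{|\,|n|-t\,|}$. Then
\begin{equation}\label{two}
E_\de\approx\sum_{n\ne0}c_n\kappa_n,\qquad
|V_\de(x)-F(x)|\le C\sum_{n\ne0}|a_n|\Big(\frac{r_*^2}{|x|}\Big)^{|n|}\kappa_n\quad\text{for }|x|>r_e .
\end{equation}
\end{lem}

\begin{proof}
We use the relation
\begin{equation}\label{kappa}
\frac{\de\rho_n}{\de^2+\rho_n^2}=\frac1{\kappa_n+\kappa_n^{-1}}\approx\kappa_n .
\end{equation}
By \eqref{h}, the index $n$ contributes to $\mu$ the mass $\pi|n|(1-\rho_n^2)|a_n|^2r_e^{2|n|}\approx c_n\rho_n$ at each of the points $\pm\rho_n/2$. The first estimate follows from \eqref{formula}.

For $|x|>r_e$ the value $N[p](x)$ depends continuously on $p\in L^2(\Sigma;\CC^2)$, and $w_n^\pm=(1\pm\rho_n)u_n$. Also $d_\de(\lam)+d_\de(-\lam)=i\de$. Lemma \ref{basic}, \eqref{h} and \eqref{eig} then give
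\[
V_\de-F=\sum_{n\ne0}\frac{i\de\,\tau\,(1-\rho_n^2)}{4\,d_\de(\rho_n/2)\,d_\de(-\rho_n/2)}\;a_n\Big(\frac{r_e^2}{r}\Big)^{|n|}e^{in\theta}.
\]
By \eqref{d} and \eqref{kappa}, the first factor in each term has modulus at most $C\kappa_n/\rho_n$.
\end{proof}

Thus $E_\de$ is comparable to a weighted sum of the $c_n$ with $|n|$ near $t$. This yields Theorems 5.3 and 5.4 of \cite{ACKLM} together.

\begin{thm}\label{annulus}
For every source supported outside $\overline{B_{r_e}}$, the difference $V_\de-F$ is bounded on $|x|\ge r_e^2/r_i$ independently of $\de$, and tends to zero uniformly there. Moreover:
\begin{itemize}
\item[\rm(i)] If $F|_{B_{r_e}}$ has no harmonic extension to $B_{r_*}$, then $\limsup_{\de\to0}E_\de=\infty$, so weak CALR occurs.
\item[\rm(ii)] If there are integers with $|n_1|<|n_2|<\cdots$ such that $\rho^{|n_{k+1}|-|n_k|}c_{n_k}\to\infty$, then $E_\de\to\infty$, so CALR occurs.
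\item[\rm(iii)] If $F|_{B_{r_e}}$ extends harmonically to a neighborhood of $\overline{B_{r_*}}$, then $E_\de$ is bounded, so CALR does not occur. In this case $V_\de-F\to0$ uniformly on $|x|\ge r_*$.
\end{itemize}
\end{thm}

\begin{proof}
We have $\kappa_n\le1$, and $\kappa_n\to0$ as $\de\to0$ for each $n$. If $|x|\ge r_e^2/r_i$, then $r_*^2/|x|\le r_e$. Since $\sum|a_n|r_e^{|n|}<\infty$, the first assertion follows from \eqref{two} by dominated convergence.

(i) The $c_n$ are unbounded, for otherwise \eqref{series} would converge in $B_{r_*}$. At $t=|n|$ we have $\kappa_n=1$, so $E_\de\ge c_n/C$.

(ii) For $|n_k|\le t<|n_{k+1}|$, the term $n=n_k$ alone gives $E_\de\ge\rho^{|n_{k+1}|-|n_k|}c_{n_k}/C$.

(iii) Here $\sum c_n$ and $\sum|a_n|r_*^{|n|}$ are finite. Both claims follow from \eqref{two}, the second by dominated convergence.
\end{proof}

For instance, a dipole $f=b\cdot\nabla\de_y$ with $b\in\RR^2\setminus\{0\}$ and $|y|>r_e$ has $|a_n|=|b|\,|y|^{-|n|-1}/(4\pi)$. Hence CALR occurs exactly when $|y|\le r_*$, with the radius found in \cite{MN}.

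\section{Conclusion}

The spectral condition and the critical radius both come from formula \eqref{formula}. That formula uses no regularity of the shell, and its proof works for any bounded measurable $\Sigma$ in any dimension $d\ge2$. Smoothness enters only when the spectral measure is written as a sum over Neumann--Poincar\'e eigenvalues. For the annulus, Lemma \ref{window} also settles the borderline case: $E_\de$ is bounded if and only if $\sup_nc_n<\infty$, and $E_\de\to\infty$ if and only if $\sum_nc_n\rho^{|\,|n|-t\,|}\to\infty$ as $t\to\infty$.

\end{document}
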